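\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Terrain Visibility Graphs:\\ A Short Proof that Persistence is Not Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit the question of which graphs are visibility graphs of terrains. Every such graph, with its vertices ordered from left to right, is persistent: it has the X-property and the Bar-property. Ameer, Gibson-Lopez, Krohn, Soderman, and Wang showed in 2020 that the converse fails. Their counterexample has 35 vertices, is analyzed by linear programming duality, and is certified to be persistent by a computer. We give a counterexample with 15 vertices and a short, elementary proof that needs no computer. The graph is obtained from paths on three vertices by two rounds of a single operation that preserves persistence.
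\end{abstract}

\section{Introduction}

The \emph{visibility graph} of a polygon or polygonal chain records which pairs of its vertices see each other. It is easy to compute from the geometry. Going the other way is much harder, and leads to three classical problems: describe the graphs that occur (\emph{characterization}), test whether a given graph occurs (\emph{recognition}), and find coordinates when it does (\emph{reconstruction}).

\subsection{Previous work}

For simple polygons, Ghosh~\cite{Ghosh} proposed four necessary conditions, and Streinu~\cite{Streinu} showed that they are not sufficient. Her example comes from the \emph{pseudo-visibility} model of O'Rourke and Streinu~\cite{OS}, in which sight lines are replaced by curves that pairwise cross once. The visibility graphs of pseudo-polygons were later characterized by Gibson, Krohn, and Wang~\cite{GKW}. As we recall next, the history for terrains is similar.

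\subsection{The visibility graphs of terrains}

A \emph{terrain} $T$ is a polygonal chain through points $p_i=(x_i,y_i)$ with $x_0<x_1<\dots<x_{n-1}$. For $i<k$, the points $p_i$ and $p_k$ \emph{see} each other if every $p_j$ with $i<j<k$ lies strictly below the segment $\overline{p_ip_k}$. In particular, consecutive points see each other. For $i<j$ we write $d_{i,j}=x_j-x_i$.

Our graphs come with a vertex order $v_0<v_1<\dots<v_{n-1}$. Such a graph $G$ is the visibility graph of $T$ if its edges are exactly the pairs $\{v_i,v_k\}$ for which $p_i$ sees $p_k$. We then also say that $T$ \emph{realizes} $G$.

\subsection{Persistent graphs}

An ordered graph is \emph{persistent} if consecutive vertices are adjacent and the following hold.
\begin{itemize}
\item \textbf{X-property:} whenever $a<b<c<d$ and both $\{a,c\}$ and $\{b,d\}$ are edges, so is $\{a,d\}$.
\item \textbf{Bar-property:} any two adjacent vertices that are not consecutive have a common neighbor between them.
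\end{itemize}
Abello, E\u{g}ecio\u{g}lu, and Kumar~\cite{AEK}, and in the present formulation Evans and Saeedi~\cite{ES}, proved that terrain visibility graphs are persistent, and that the persistent graphs are exactly the visibility graphs of pseudo-terrains. Froese and Renken~\cite{FR} put them in bijection with triangulations of three-dimensional cyclic polytopes.

It was long believed that straight lines suffice to realize every persistent graph. Ameer, Gibson-Lopez, Krohn, Soderman, and Wang~\cite{AGKSW} disproved this. They start from a seven-vertex graph $G'$, which Abello and E\u{g}ecio\u{g}lu~\cite{AE} had shown to have no realization with evenly spaced points. Using a linear program and Farkas' Lemma, they determine the x-coordinates with which $G'$ can be realized. They then interleave five copies of $G'$ so that no x-coordinates suit all five. The resulting graph has 35 vertices. It is specified by its adjacency matrix, its persistence is checked by a program, and one must verify from the matrix that the blocking constraints of each copy survive the interleaving. We know of no smaller example or other proof in the literature.

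\subsection{Our contribution}

We give a simpler proof of the theorem of~\cite{AGKSW}, with a smaller graph.

\begin{theorem}\label{thm:main}
There is a persistent graph on 15 vertices that is not the visibility graph of any terrain.
\end{theorem}

The new ingredient is an operation that we call a \emph{shuffle}. It places two persistent graphs side by side, separated by a vertex that sees everything, and it interleaves their \emph{slopes} as viewed from that vertex. Every interleaving gives a persistent graph. A projective map then turns slopes into x-coordinates. So we can superimpose two graphs on the x-axis in any order we like, and neither one obstructs the other. With this freedom, two copies of $G'$ already clash. Moreover, $G'$ is itself a shuffle of two paths, so the same two lemmas about shuffles also yield what we need to know about $G'$.

The graph $G'$, inequality~\eqref{eq:picky} below, and the plan of playing interleaved copies of $G'$ against each other are taken from~\cite{AE,AGKSW}. Projecting a vertex that sees everything to infinity is the device by which Silva~\cite{Silva} relates convex fans to terrains. We prove everything that we use.

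\subsubsection*{Organization of the paper}
Section~\ref{sec:shuffle} introduces shuffles. Section~\ref{sec:picky} applies them to $G'$, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:conc} lists open problems.

\section{Shuffling persistent graphs}\label{sec:shuffle}

Let $A$ and $B$ be disjoint ordered graphs. An \emph{interleaving} is a linear order $\prec$ on all of their vertices that agrees with the order of $A$ and with the order of $B$. The \emph{shuffle} of $A$ and $B$ along $\prec$ is the following ordered graph. Its vertex order $<$ lists first $A$, then a new vertex $o$ called the \emph{hub}, and then $B$. Its edges are
\begin{itemize}
\item the edges of $A$ and the edges of $B$,
\item $\{o,v\}$ for every vertex $v\neq o$, and
\item $\{a,b\}$ for every $a\in A$ and $b\in B$ with $a\prec b$.
\end{itemize}
Note that $\prec$ only selects the edges between $A$ and $B$. It is not the vertex order of the shuffle.

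\begin{lemma}\label{lem:persistent}
Every shuffle of two persistent graphs is persistent.
\end{lemma}

\begin{proof}
Consecutive vertices are clearly adjacent. For the X-property, let $a<b<c<d$, where $\{a,c\}$ and $\{b,d\}$ are edges. If $a$ and $d$ are both in $A$ or both in $B$, we use the X-property of that graph. If one of them is the hub, they are adjacent. Otherwise $a\in A$ and $d\in B$. Now either $c\in B$, and then $a\prec c\prec d$, or $b\in A$, and then $a\prec b\prec d$. So $\{a,d\}$ is an edge.

For the Bar-property, consider an edge whose ends are not consecutive. If it lies within $A$ or within $B$, that graph supplies the common neighbor. If it joins $A$ to $B$, take the hub. If it is $\{o,v\}$, take the vertex next to $v$ in the direction of $o$.
\end{proof}

The next lemma splits a realization of a shuffle into two terrains whose x-coordinates are interleaved according to $\prec$.

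\begin{lemma}\label{lem:split}
Let $T$ realize the shuffle of $A$ and $B$ along $\prec$, and translate $T$ so that the hub is at the origin. For each vertex $v\ne o$, with point $p_v=(x_v,y_v)$, put
\[
s_v=\frac{y_v}{x_v},\qquad h_v=\frac{1}{|x_v|},\qquad q_v=(s_v,h_v).
\]
\begin{enumerate}
\item If $u\prec v$ then $s_u\le s_v$, with equality possible only when $u\in B$ and $v\in A$.
\item The points $q_v$ with $v\in A$ form a terrain that realizes $A$, and likewise for $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u<v$ be in $A$. Since $p_u$ sees the origin, $y_v<s_ux_v$, and dividing by $x_v<0$ gives $s_u<s_v$. Let $u<v$ be in $B$. Since $p_v$ sees the origin, $y_u<s_vx_u$, and dividing by $x_u>0$ again gives $s_u<s_v$.

Now let $a\in A$ and $b\in B$. Both $p_a$ and $p_b$ see the origin $p_o$, so all points of $T$ between them lie on or below the path $\overline{p_ap_o}\cup\overline{p_op_b}$. Hence $p_a$ sees $p_b$ exactly when $p_o$ is strictly below $\overline{p_ap_b}$, that is, when $s_a<s_b$. So $a\prec b$ if and only if $s_a<s_b$. This proves the first statement.

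For the second, let $u<v<w$ lie all in $A$ or all in $B$. Then $x_u<x_v<x_w$ and $s_u<s_v<s_w$. Dividing a row $(1,x,y)$ by $|x|$ gives $(h,\sigma,\sigma s)$, where the sign $\sigma=\pm1$ of $x$ is the same for all three points. As $\sigma^2=1$, a cyclic shift of the columns gives
\[
\det\begin{pmatrix}1&x_u&y_u\\1&x_v&y_v\\1&x_w&y_w\end{pmatrix}
=|x_ux_vx_w|\,
\det\begin{pmatrix}1&s_u&h_u\\1&s_v&h_v\\1&s_w&h_w\end{pmatrix}.
\]
The left determinant is positive exactly when $p_v$ is strictly below $\overline{p_up_w}$, and the right one exactly when $q_v$ is strictly below $\overline{q_uq_w}$. So on each side of the hub, the points $q_v$ have the same visibility graph as the points $p_v$.
\end{proof}

\section{A picky shuffle of two paths}\label{sec:picky}

Let $G'$ be the shuffle of the paths $v_0v_1v_2$ and $v_4v_5v_6$, with hub $v_3$, along
\[
v_0\prec v_4\prec v_5\prec v_1\prec v_2\prec v_6 .
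\]
A path has both properties vacuously, so $G'$ is persistent by Lemma~\ref{lem:persistent}. It is the ``picky'' graph of~\cite{AGKSW}.

\begin{lemma}\label{lem:picky}
Every terrain that realizes $G'$ satisfies
\[
d_{1,2}\,d_{4,5}<d_{0,1}\,d_{3,4}
\qquad\text{and}\qquad
d_{1,2}\,d_{4,5}<d_{2,3}\,d_{5,6}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split}, writing $q_i=(s_i,h_i)$ for $q_{v_i}$. We get $s_0<s_4<s_5\le s_1<s_2<s_6$, so
\[
s_1-s_0>s_5-s_4>0 \qquad\text{and}\qquad 0<s_2-s_1<s_6-s_5 .
\]
Also, $q_1$ is on or above $\overline{q_0q_2}$ and $q_5$ is on or above $\overline{q_4q_6}$, because the ends of each path are not adjacent. In terms of slopes,
\[
\frac{h_1-h_0}{s_1-s_0}\ge\frac{h_2-h_1}{s_2-s_1}
\qquad\text{and}\qquad
\frac{h_4-h_5}{s_5-s_4}\le\frac{h_5-h_6}{s_6-s_5}.
\]
All four numerators are positive, since $h_i=1/d_{i,3}$ for $i<3$ and $h_i=1/d_{3,i}$ for $i>3$. Combining these inequalities and substituting for the $h_i$ gives
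\begin{equation}\label{eq:picky}
\frac{d_{0,1}\,d_{2,3}}{d_{1,2}\,d_{0,3}}
=\frac{h_1-h_0}{h_2-h_1}
\ge\frac{s_1-s_0}{s_2-s_1}
>\frac{s_5-s_4}{s_6-s_5}
\ge\frac{h_4-h_5}{h_5-h_6}
=\frac{d_{4,5}\,d_{3,6}}{d_{3,4}\,d_{5,6}} .
\end{equation}
Thus $(d_{0,1}d_{3,4})(d_{2,3}d_{5,6})>(d_{1,2}d_{4,5})(d_{0,3}d_{3,6})$. Each of the two factors on the left is less than $d_{0,3}d_{3,6}$, so each is greater than $d_{1,2}d_{4,5}$.
\end{proof}

\section{A shuffle that is not a terrain visibility graph}\label{sec:main}

Take two copies of $G'$, with vertices $a_0,\dots,a_6$ and $b_0,\dots,b_6$. Let $G^*$ be their shuffle along
\begin{equation}\label{eq:order}
a_0\prec a_1\prec b_0\prec b_1\prec a_2\prec a_3\prec a_4\prec b_2\prec b_3\prec b_4\prec a_5\prec a_6\prec b_5\prec b_6 .
\end{equation}
Figure~\ref{fig:matrix} displays $G^*$ for reference. The proof does not use the figure.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
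The graph $G^*$ has $7+1+7=15$ vertices, and it is persistent by Lemma~\ref{lem:persistent}. Suppose that some terrain realizes it. Lemma~\ref{lem:split} gives two terrains, each realizing $G'$, whose fourteen x-coordinates are nondecreasing in the order~\eqref{eq:order}. Write $d^a_{i,j}$ and $d^b_{i,j}$ for the horizontal distances in these two terrains.

In~\eqref{eq:order}, the pair $b_0,b_1$ lies between $a_1$ and $a_2$, and the pair $b_3,b_4$ lies between $a_4$ and $a_5$. Likewise, $a_2,a_3$ lie between $b_1$ and $b_2$, and $a_5,a_6$ lie between $b_4$ and $b_5$. Hence
\[
d^b_{0,1}\le d^a_{1,2},\qquad
d^b_{3,4}\le d^a_{4,5},\qquad
d^a_{2,3}\le d^b_{1,2},\qquad
d^a_{5,6}\le d^b_{4,5}.
\]
Applying Lemma~\ref{lem:picky} once to each terrain, we obtain
\[
d^a_{1,2}\,d^a_{4,5}
\;<\; d^a_{2,3}\,d^a_{5,6}
\;\le\; d^b_{1,2}\,d^b_{4,5}
\;<\; d^b_{0,1}\,d^b_{3,4}
\;\le\; d^a_{1,2}\,d^a_{4,5},
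\]
a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\small
\setlength{\arraycolsep}{3.5pt}
$\begin{array}{c|ccccccc|c|ccccccc}
 &a_0&a_1&a_2&a_3&a_4&a_5&a_6&o&b_0&b_1&b_2&b_3&b_4&b_5&b_6\\ \hline
a_0&0&1&0&1&1&1&1& 1 &1&1&1&1&1&1&1\\
a_1&1&0&1&1&0&0&1& 1 &1&1&1&1&1&1&1\\
a_2&0&1&0&1&0&0&1& 1 &0&0&1&1&1&1&1\\
a_3&1&1&1&0&1&1&1& 1 &0&0&1&1&1&1&1\\
a_4&1&0&0&1&0&1&0& 1 &0&0&1&1&1&1&1\\
a_5&1&0&0&1&1&0&1& 1 &0&0&0&0&0&1&1\\
a_6&1&1&1&1&0&1&0& 1 &0&0&0&0&0&1&1\\ \hline
o  &1&1&1&1&1&1&1& 0 &1&1&1&1&1&1&1\\ \hline
b_0&1&1&0&0&0&0&0& 1 &0&1&0&1&1&1&1\\
b_1&1&1&0&0&0&0&0& 1 &1&0&1&1&0&0&1\\
b_2&1&1&1&1&1&0&0& 1 &0&1&0&1&0&0&1\\
b_3&1&1&1&1&1&0&0& 1 &1&1&1&0&1&1&1\\
b_4&1&1&1&1&1&0&0& 1 &1&0&0&1&0&1&0\\
b_5&1&1&1&1&1&1&1& 1 &1&0&0&1&1&0&1\\
b_6&1&1&1&1&1&1&1& 1 &1&1&1&1&0&1&0
\end{array}$
\caption{The graph $G^*$ as an adjacency matrix. The two large diagonal blocks are copies of $G'$, and the staircase in the other two large blocks encodes~\eqref{eq:order}.}
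\label{fig:matrix}
\end{figure}

As in~\cite{AGKSW}, Theorem~\ref{thm:main} concerns terrains that follow the given vertex order. We remark that a little padding rules out all other orders as well.

\begin{corollary}
There is a persistent graph on 31 vertices that is not isomorphic, even as an unordered graph, to the visibility graph of any terrain.
\end{corollary}

\begin{proof}
Rename the vertices of $G^*$ as $u_0<\dots<u_{14}$. Form $G^+$ by adding vertices $w_0,\dots,w_{15}$, ordered as $w_0<u_0<w_1<\dots<u_{14}<w_{15}$, and joining consecutive vertices. No new edge can play the role of $\{a,c\}$ or $\{b,d\}$ in the X-property, and $w_j$ is a common neighbor of $u_{j-1}$ and $u_j$. So $G^+$ is persistent.

A Hamiltonian path of $G^+$ must end at $w_0$ and $w_{15}$, which have degree one, and so it uses both edges at every other $w_j$. It is therefore unique up to reversal. Consequently, a terrain whose visibility graph is isomorphic to $G^+$ realizes $G^+$ in the given order, possibly after a reflection. Identify the vertices with the points of this terrain, and delete all the $w_j$. This destroys no visibility among the $u_j$. It also creates none: if $u_i,\dots,u_k$ are on or below $\overline{u_iu_k}$, then each $w_j$ between them is strictly below that segment, being strictly below $\overline{u_{j-1}u_j}$. The remaining terrain realizes $G^*$, which is impossible.
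\end{proof}

\section{Conclusions and open problems}\label{sec:conc}

Shuffles give a structural reason why persistence does not characterize terrain visibility graphs: persistent graphs are closed under shuffles, and terrain visibility graphs are not.

We do not claim that $G^*$ is a smallest counterexample. What is the least number of vertices of a persistent graph that no terrain realizes? Shuffles also make it possible to impose the constraints of several graphs on one line of x-coordinates. Can this be used to show that recognizing terrain visibility graphs is NP-hard, or even $\exists\mathbb{R}$-complete?

\end{document}
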